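\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,braket,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\He}{H_{\mathrm e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\begin{document}

\title{Exact control of quantum state transfer in coupled cavities by a single Kerr medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the operations that can be performed on a coupled cavity array by tuning only the frequency of one Kerr medium, within an arbitrarily narrow range. The result is exact and holds up to any fixed number of excitations. For every length and all nonzero couplings, one quantum in the Kerr medium allows a perfect swap of the end qubits, whatever photons the channel holds within this cutoff. The channel is restored, and the Fock state of the medium can decide whether the swap takes place. For uniform arrays with a generic detuning between the two halves, the time needed is polynomial in the length if the qubit coupling and the hopping satisfy $\lambda\le\sqrt2J$. For $\lambda>\sqrt2J$, transfer through an empty channel takes exponential time.
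\end{abstract}

\section{Introduction}

Quantum state transfer (QST) between distant qubits is most useful when the link can be switched and need not be emptied before use. Engineered chains give perfect transfer \cite{Christandl}, and tunable end couplings allow transfer through a thermally occupied waveguide \cite{Vermersch}. Switches and transistors inside the channel have been proposed and built \cite{Qin,Marchukov,Hu}. They rely on a separation of energy scales and on a channel prepared in a particular state. Manosh, Ashefas and Thayyullathil \cite{Manosh} placed a Kerr medium in the middle of three cavities and found numerically that its parameters regulate the transfer. They considered one excitation, for which the Kerr term $b^{\dagger2}b^2$ vanishes.

Control theory gives exact statements under other assumptions. The Jaynes--Cummings--Hubbard model is approximately controllable, on its full Hilbert space, with two controls on every atom and a tunable hopping \cite{Heinze}. Chains that map to free fermions can be steered efficiently from one end \cite{Burgarth,Kay}. Linear optics with a suitable extra gate is universal at fixed photon number \cite{Oszmaniec}, while conservation laws constrain the phases between sectors \cite{Marvian,Deliyannis}. Two works are closest to ours. Kato, Owari and Maruyama \cite{Kato} showed that \emph{full} control of a probe of dimension at least three generates a direct sum of special unitary algebras. Pemberton-Ross, Kay and Schirmer \cite{Pemberton} showed how dark states limit transfer in spin networks, and introduced catalytic excitations to reach some of them.

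Here there is only one bounded control, the Kerr frequency, and it conserves the excitation number. We find the exact reachable set for an arbitrary device attached to the Kerr cavity, and bound the control time (Theorem~\ref{t:main}). For cavity arrays we show that dark states and mirror symmetry are the only further obstructions. This gives exact switches (Theorem~\ref{t:empty}), exact swap and Fredkin gates for every array (Theorem~\ref{t:swap}), and a sharp threshold for the time (Theorem~\ref{t:time}). We use a lossless model in the rotating wave approximation, with $\hbar=1$, and make no other approximation.

\section{Linearly coupled cavities}

A central cavity $a$ is joined to two arms $s=1,2$. Arm $s$ has $\ell_s\ge1$ cavities $a_{sj}$, the last of which holds a qubit with lowering operator $\sigma_s$ and population $m_s=\sigma_s^\dagger\sigma_s$. The Hamiltonian is
\begin{equation}
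H_{\rm arr}=\omega_0a^\dagger a+a^\dagger L+aL^\dagger+\He,\qquad L=J_{10}a_{11}+J_{20}a_{21},\label{arr}
\end{equation}
where
\begin{equation}
\He=\sum_{s}\Big[\Omega_sm_s+\sum_{j=1}^{\ell_s}\omega_{sj}a_{sj}^\dagger a_{sj}
+\Big(\sum_{j=1}^{\ell_s-1}J_{sj}a_{sj}^\dagger a_{s,j+1}+\lambda_sa_{s\ell_s}^\dagger\sigma_s+{\rm h.c.}\Big)\Big].
\end{equation}
The couplings are positive and the frequencies are arbitrary. The array is \emph{symmetric} if the two arms have the same length and parameters, including $J_{10}=J_{20}$. The system of \cite{Manosh} is the symmetric array with $\ell_s=1$.

Let $\cE_k$ be the space of $k$ excitations in the arms, and put $L(t)=e^{i\He t}Le^{-i\He t}$. A state $\phi$ is \emph{dark} if $L(t)\phi=0$ for all $t$. We fix a cutoff $M\ge1$ and measure the distance to a dark state by
\begin{equation}
\gamma^2=\min\big\{\|(\He-E)\phi\|^2+\|L\phi\|^2:\ E\in\mathbb R,\ \phi\in\cE_k,\ \|\phi\|=1,\ 1\le k\le M\big\}.\label{gamma}
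\end{equation}
Thus $\gamma>0$ exactly when $\cE_1,\dots,\cE_M$ contain no dark state.

\subsection{Analytical approach}

Write $DX=[X,\He]$. In either arm,
\begin{align}
Da_j&=\omega_ja_j+J_{j-1}a_{j-1}+J_ja_{j+1},\label{eom1}\\
D\sigma&=\Omega\sigma+\lambda(1-2m)a_\ell.\label{eom2}
\end{align}
In (\ref{eom1}) the term $a_{j-1}$ is absent for $j=1$, and $J_\ell a_{\ell+1}$ stands for $\lambda\sigma$. If $X$ annihilates an $\He$-invariant subspace, so does $DX$. We denote the qubit singlet by $\ket{\Psi^-}$ and, for a symmetric array, the mirror-odd part of $\cE_1$ by $\cE_1^-$.

\begin{lemma}\label{l:dark}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] An invariant dark subspace of $\cE_k$ annihilated by $\sigma_1$ or by $a_{11}$ is zero.
\item[(ii)] If the two arms share no $k$-excitation eigenvalue, then $\cE_k$ has no dark state.
\item[(iii)] In a symmetric array the dark part of $\cE_1$ is $\cE_1^-$. If $\ell_s=1$, there is no dark state with $k\ge2$.
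\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $a_{s1}$ or $\sigma_s$ annihilates an invariant subspace. Since $1-2m$ is invertible, (\ref{eom1}) and (\ref{eom2}) show that every lowering operator of arm $s$ does, so that arm is empty. If $L$ also annihilates the subspace, the same follows for the other arm.

(ii) Write a dark eigenvector as $\sum_j\phi_j$, with $j$ excitations in arm 1. All nonzero $\phi_j$ are eigenvectors with the same eigenvalue. For the largest such $j$, darkness gives $a_{21}\phi_j=0$, so $j=k$. Likewise the smallest is $j=0$. Hence the arms share an eigenvalue.

(iii) Odd states in $\cE_1$ are dark by parity, and even dark ones vanish by (i). For $\ell_s=1$, the dark subspace is annihilated in turn by $a_{11}+a_{21}$, $\sigma_1+\sigma_2$ and $m_1a_{11}+m_2a_{21}$. The second operator forces the form $\ket{00}\phi+\ket{\Psi^-}\chi$, and the third forces $\chi$ to have no photons. For $k\ge2$ this gives $\chi=0$, and (i) applies.
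\end{proof}

The next lemma will identify the dark states that remain special when one more quantum is available.

\begin{lemma}\label{l:rigid}
Let $\cZ\subset\cE_k$, $k\ge1$, be a nonzero invariant dark subspace. Suppose that $XX^\dagger\cZ\subset\cZ$ for all $X\in{\rm span}\{D^jL:j\ge0\}$. Then the array is symmetric, $k=1$ and $\cZ=\cE_1^-$.
\end{lemma}

\begin{proof}
Assume $\ell=\ell_1\le\ell_2$. By (\ref{eom1}) there is a polynomial $f$ of degree $\ell$ with $f(D)J_{10}a_{11}=\sigma_1$. Then
\begin{equation}
X=f(D)L=\sigma_1+c\,\sigma_2+A,
\end{equation}
where $A$ is a linear combination of the $a_{2j}$. Here $c=0$ if $\ell_1<\ell_2$, and otherwise $c=(\lambda_2/\lambda_1)\prod_{j=0}^{\ell-1}(J_{2j}/J_{1j})$. On $\cZ$ we have $XX^\dagger=[X,X^\dagger]={\rm const}-2\mu$, with $\mu=m_1+c^2m_2$. So $\mu$ preserves $\cZ$, and each eigencomponent of $X$ under $[\,\cdot\,,\mu]$ annihilates $\cZ$. If $c\ne1$, then $\sigma_1$ is such a component, contradicting Lemma~\ref{l:dark}(i).

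Thus $c=1$, the lengths agree, and $\sigma_1+\sigma_2$ annihilates $\cZ$. It follows that $\cZ=\ket{00}\cZ'\oplus\ket{\Psi^-}\cZ''$, and $\cZ''\ne0$ by Lemma~\ref{l:dark}(i). Put $v_\pm=\lambda_1a_{1\ell}\pm\lambda_2a_{2\ell}$. The parts of $\He$ that change $\mu$ by $0$ and by $-1$ each preserve $\cZ$. The first gives $\Omega_1=\Omega_2$ and shows that the cavity part of $\He$ preserves $\cZ'$ and $\cZ''$. The second gives $v_-^\dagger\cZ''\subset\cZ'$. Since $D(\sigma_1+\sigma_2)$ annihilates $\cZ$, we also have $v_+\cZ'=0$ and $v_-\cZ''=0$.

Let $v_\pm(t)$ evolve under the cavity part of $\He$. For $0\ne\chi\in\cZ''$,
\begin{equation}
0=v_+(t)v_-^\dagger\chi=[v_+(t),v_-^\dagger]\chi+v_-^\dagger v_+(t)\chi.\label{comm}
\end{equation}
The commutator is a number, and the inner product with $\chi$ shows that it vanishes for all $t$. Therefore $\lambda_1=\lambda_2$, and the two cavity chains have the same spectral measure at their last sites. This measure determines a Jacobi matrix, so the chains coincide. Then $c=1$ gives $J_{10}=J_{20}$.

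Finally, $v_-^\dagger$ is injective, so (\ref{comm}) gives $v_+(t)\chi=0$. Since also $v_-(t)\chi=0$, the state $\chi$ is the vacuum. Hence $k=1$ and $\cZ$ contains the singlet, which is a cyclic vector of $\cE_1^-$.
\end{proof}

We call the array \emph{uniform} if $\ell_s=\ell$, $J_{sj}=J$ and $\lambda_s=\lambda$, with the centre and arm 1 at frequency $\omega$ and arm 2 at $\omega+\delta$, where $|\delta|\le J$. For such arrays we use the frame rotating at $\omega$.

\begin{lemma}\label{l:gap}
Let the array be uniform, with $\lambda\le\sqrt2J$, and let $0<\eta\le J$. For all $\delta$ outside a set of measure at most $\eta$, we have $\gamma\ge c\,\eta\,\ell^{-2M-5}$, where $c>0$ depends only on $M,J,\lambda$.
\end{lemma}

\begin{proof}
Take $\psi\in\cE_k$ and $E\in\mathbb R$, and consider arm 1 first. Put $\varepsilon=\|(\He-E)\psi\|+\|a_1\psi\|$, $\phi_j=a_j\psi$, $\phi_0=0$ and $\phi_{\ell+1}=(\lambda/J)\sigma\psi$. Let $x$ be the operator $E-\He$ on $\cE_{k-1}$. Equations (\ref{eom1}) and (\ref{eom2}) give
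\begin{align}
x\phi_j&=J(\phi_{j-1}+\phi_{j+1})+O(\varepsilon),\qquad1\le j\le\ell,\label{rec1}\\
x\,\sigma\psi&=\lambda(1-2m)\phi_\ell+O(\varepsilon).\label{rec2}
\end{align}
Let $\Pi$ be the spectral projector of $x$ onto $[-2J,2J]$, and $\Pi'=1-\Pi$. The recurrence (\ref{rec1}) is solved by the Chebyshev polynomials $U_j(x/2J)$, which are bounded by $j+1$ on this interval. Hence $\|\Pi\phi_j\|=O(\ell^2\varepsilon)$ for $j\le\ell+1$.

For $|x|\ge2J$ we instead invert $x-h$, where $h$ is the hopping matrix of the $\ell$ cavities. The inverse has norm $O(\ell^2)$. With $|x|=2J\cosh\theta$,
\begin{equation}
\big|(x-h)^{-1}_{j\ell}\big|=\frac{\sinh j\theta}{J\sinh(\ell+1)\theta}\le\frac{\ell}{(\ell+1)J}.
\end{equation}
Since $1-2m$ is unitary, (\ref{rec1}) and (\ref{rec2}) now give
\begin{equation}
\|\Pi'\phi_j\|\le\frac{\lambda\ell}{J(\ell+1)}\|\Pi'\sigma\psi\|+O(\ell^3\varepsilon),\qquad
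\|\Pi'\sigma\psi\|\le\frac{\lambda}{2J}\|\Pi'\phi_\ell\|+O(\ell^2\varepsilon).
\end{equation}
The product of the two prefactors is at most $\ell/(\ell+1)$, so $\|\phi_j\|=O(\ell^4\varepsilon)$ for all $j\le\ell+1$. Arm 2 is treated in the same way with $x=E-\delta-\He$. Adding all the populations, we obtain
\begin{equation}
\|\psi\|\le O(\ell^5)\big(\|(\He-E)\psi\|+\|a_{11}\psi\|+\|a_{21}\psi\|\big).\label{arms}
\end{equation}

It remains to rule out cancellation in $L\psi$. There are $d_{\rm e}=O(\ell^M)$ eigenvalues with at most $M$ excitations. They have the form $e_i+\delta n_i$, where $n_i$ counts the excitations of arm 2. Put $g=\eta/(2d_{\rm e}^2)$. Two eigenvalues with different $n_i$ are within $2g$ only for $\delta$ in a set of measure at most $4g$. We discard these sets, whose total measure is at most $\eta$.

Let $\psi'$ be the part of $\psi$ with energy within $g$ of $E$, so that $\|\psi-\psi'\|\le\|(\He-E)\psi\|/g$. It has a definite number of excitations in arm 2. Hence $a_{11}\psi'$ and $a_{21}\psi'$ are orthogonal, and each has norm at most $\|L\psi'\|/J$. Applying (\ref{arms}) to $\psi'$ proves the bound.
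\end{proof}

\section{Linearly coupled cavities with a tunable Kerr medium}

We add the Kerr medium of \cite{Manosh} to the central cavity and let its frequency vary:
\begin{equation}
H(t)=H+u(t)n_b,\qquad H=H_{\rm arr}+\omega_Kn_b+q\,b^{\dagger2}b^2+p(a^\dagger b+ab^\dagger).
\end{equation}
Here $n_b=b^\dagger b$ and $p,q\ne0$. A \emph{pulse} is a piecewise continuous function with $|u(t)|\le u_0$, where $u_0>0$ may be as small as we like. Its propagator is $U(t)$.

Let $\cF_n$ be the space of $n$ quanta in the modes $a,b$. We call $n$ the \emph{level}; it is the eigenvalue of $\nu=a^\dagger a+n_b$. The dynamics preserves the sectors $\cH_N=\bigoplus_n\cF_n\otimes\cE_{N-n}$. All operators are restricted to $\cH=\bigoplus_{N\le M}\cH_N$, whose dimension is $d$.

Except in Lemma~\ref{l:blocks}, this section does not use the form of the arms. The $\cE_k$ may be any finite dimensional spaces with $\dim\cE_0=1$, $\He$ any Hamiltonian that preserves $k$, and $L$ any operator that lowers $k$ by one.

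\subsection{Analytical approach}

Let $\cA$ be the associative algebra generated by the operators $e^{iHt}n_be^{-iHt}$, with no identity adjoined. Let $\fl$ be the complex Lie algebra that they generate. Equivalently, $\fl$ is the smallest Lie algebra that contains $n_b$ and is closed under $[H,\cdot\,]$. Both are closed under adjoints. The anharmonicity makes them almost equal.

\begin{lemma}\label{l:lie}
$\fl=[\cA,\cA]+\mathbb Cn_b$.
\end{lemma}

\begin{proof}
\emph{Step 1: the two central modes.} From $[n_b,H]=p(b^\dagger a-a^\dagger b)$ and one more commutator with $n_b$, we get $b^\dagger a,\,a^\dagger b\in\fl$, and hence $\nu\in\fl$. In the same way $[\nu,H]$ yields $a^\dagger L,\,aL^\dagger\in\fl$. So $\fl$ is closed under commutation with $\He+qn_b^2$.

Write $b^\dagger a=\sum_jB_j$, where $B_j$ takes $n_b=j$ to $j+1$. We have $[\He+qn_b^2,B_j]=q(2j+1)B_j$. These eigenvalues are distinct, so each $B_j$ is in $\fl$. On $\cF_n$ the $B_j$ and their adjoints generate the simple algebra $\mathfrak{sl}(\cF_n)$. Moreover $B_{n-1}$ is nonzero on $\cF_n$ and zero on lower levels. Descending from $n=M$ and subtracting the higher levels, we obtain
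\begin{equation}
\mathfrak f=\bigoplus_{n=1}^M\mathfrak{sl}(\cF_n)\otimes1\subset\fl.
\end{equation}
Removing the traceless parts of $n_b^2$, we see that $\fl$ is closed under commutation with $\tilde H=\He+\varphi(\nu)$ for some real function $\varphi$.

\emph{Step 2: the coupling.} The spaces ${\rm Hom}(\cF_n,\cF_{n+1})$, $0\le n<M$, are inequivalent irreducible $\mathfrak f$-modules, and $a^\dagger$ has a nonzero component in each. Since $a^\dagger L\in\fl$, we get $A\otimes L\in\fl$ for every $A$ in any of them. Conjugation by $e^{i\tilde Ht}$ gives $A\otimes L(t)\in\fl$.

\emph{Step 3: products.} Let $f,g$ be Fock states of $a,b$, and let $w$ be a product of factors $L(t)$ and $L(t)^\dagger$ at arbitrary times. Starting from the level of $g$, read $w$ from the right, going up one level for each $L$ and down one for each $L^\dagger$. Call $\ket f\bra g\otimes w$ \emph{elementary} if this walk stays nonnegative and ends at the level of $f$. We exclude the case where $w$ is empty and $f=g$ is the vacuum.

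Every elementary operator with $f\ne g$ lies in $\fl$. Steps 1 and 2 cover words of length 0 and 1. For a longer word we may assume, by taking adjoints, that $f$ is not the vacuum. Write $w=w'w''$ with $w''$ a single factor. The level reached after $w''$ contains a Fock state $h$ different from $f$ and $g$, and
\begin{equation}
\ket f\bra g\otimes w=\big[\ket f\bra h\otimes w',\ \ket h\bra g\otimes w''\big].\label{split}
\end{equation}
Induction on the length proves the claim.

Let $\mathcal O$ and $\mathcal D$ be the spans of the elementary operators with $f\ne g$ and with $f=g$. Their sum is an algebra containing $n_b$ and $H-\He$, and it is invariant under evolution by $\He$. So it contains $\cA$. Each elementary operator with $f=g$ is a product of two elements of $\mathcal O\subset\fl$. Hence $\cA=\mathcal O+\mathcal D$, and $\mathcal O$ generates $\cA$. The identity $[xy,z]=[x,yz]+[y,zx]$ and the inclusion $[\mathcal O,\mathcal D]\subset\mathcal O$ now give
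\begin{equation}
[\cA,\cA]=[\mathcal O,\cA]\subset[\mathcal O,\mathcal O]+\mathcal O\subset\fl.
\end{equation}
Conversely, derivations of the semisimple algebra $\cA$ are inner. So $[\cA,\cA]+\mathbb Cn_b$ is a Lie algebra closed under $[H,\cdot\,]$, and it contains $\fl$.
\end{proof}

The condition $q\ne0$ cannot be dropped. For $q=0$ and $L=0$, the algebra $\fl$ has dimension four, whereas $\cA$ contains every operator on $\cF_2$ once $M\ge2$.

We write $\cA\cong\bigoplus_\alpha{\rm End}(V_\alpha)$ and call the $V_\alpha$ \emph{blocks}. By Step 3, the common kernel of $\cA$ consists of the dark states, including the vacuum, with $a$ and $b$ empty. Its orthogonal complement is the \emph{bright} space. In every block $n_b\ne0$, and applying $a^\dagger b$ repeatedly shows that $n_b$ also has the eigenvalue zero there. Since derivations are inner, $H=H_s+H'$, where $H_s\in[\cA,\cA]$ is Hermitian and $H'$ commutes with $\cA$. We define the compact group
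\begin{equation}
G=\{e^{-i\theta n_b}S:\ \theta\in\mathbb R,\ S\in\mathcal S\},\qquad\mathcal S=\prod_\alpha SU(V_\alpha),
\end{equation}
where $\mathcal S$ acts as the identity on dark states.

\begin{lemma}\label{l:blocks}
For an array that is not symmetric, the blocks are the bright parts of $\cH_1,\dots,\cH_M$. For a symmetric array, they are the bright parts of the mirror-even sectors $\cH_N^+$, $N\ge1$, and of the mirror-odd sectors $\cH_N^-$, $N\ge2$. Each block occurs once.
\end{lemma}

\begin{proof}
Split the bright part of $\cH_N$ orthogonally into minimal subspaces invariant under $\cA$ and $H$. On such a subspace $\cZ$ the operator $H'$ is scalar, so $\cZ$ is irreducible under $\cA$ alone. By Step 3, $\cZ=\bigoplus_n\cF_n\otimes\cZ_{N-n}$, with each $\cZ_k\subset\cE_k$ invariant under $\He$.

Take the least $k$ with $\cZ_k\ne0$. Then $\cZ_k$ is dark, and $k<N$ because $\cZ$ is bright. At level $N-k\ge1$ the operators $\ket f\bra f\otimes L(t)L(t')^\dagger$ are elementary, so $L(t)L(t')^\dagger$ preserves $\cZ_k$. By Lemma~\ref{l:rigid}, either $k=0$, or the array is symmetric, $k=1$ and $\cZ_1=\cE_1^-$. By orthogonality, each alternative occurs for at most one summand. In a symmetric array with $N\ge2$, both parities have nonzero bright parts, so these are the two summands.

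The largest eigenvalue of $n_b$ is $N$ with multiplicity one in the first alternative. It is $N-1$ with multiplicity $\ell+1\ge2$ in the second. Hence no two summands, in the same or in different sectors, are equivalent.
\end{proof}

\subsection{Reachable operations and their duration}

For $Z\in\fl+\mathbb CH$, let $\pi(Z)={\rm ad}\,Z\otimes1+1\otimes{\rm ad}\,Z$ act on $\fl\otimes\fl$ with the Hilbert--Schmidt inner product. Then $\|\pi(Z)\|\le4\|Z\|$. Put $\epsilon(v)=\|\pi(H)v\|+\|\pi(n_b)v\|$. Let $K$ be the least constant such that $\|v\|\le K\epsilon(v)$ for all $v$ orthogonal to the $G$-invariant tensors. It is finite, because $\epsilon(v)=0$ implies $\pi(\fl)v=0$.

We fix a unit of time and let $C$ denote constants that depend only on $M,p,q,u_0$. The following auxiliary lemma turns commutators into pulses. Its qualitative content is classical \cite{Jurdjevic}. The averaging follows the ideas of random driving \cite{Banchi} and of Babai's bound on directed diameters \cite{Babai}.

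\begin{lemma}\label{l:pulse}
For every $T\ge(d+\|H\|+K)^C$, the propagators of pulses of duration $T$ form the set $e^{-iHT}G$.
\end{lemma}

\begin{proof}
The interaction picture shows that $U(T)\in e^{-iHT}G$. Below, ``polynomial'' means at most $(d+\|H\|+K)^C$. Let $\fh$ be the Hermitian part of $\fl$, with $\langle X,Y\rangle={\rm Tr}\,XY$ and norm $|\cdot|$. For a pulse, put $X(t)=U(t)^\dagger n_bU(t)$ and define the nonnegative operator $\Gamma Y=\int\langle X(t),Y\rangle X(t)\,dt$ on $\fh$.

\emph{Step 1: one direction.} Let $H_\pm=H\pm u_0n_b/2$, $\tau=(4\|H\|+2u_0M)^{-1}$ and $\rho_\pm=e^{i\tau\pi(H_\pm)}$. The maps $\rho_\pm$ act as elements of $G$, since $H'$ commutes with $\fl$. For $\Phi=\frac12+\frac14(\rho_++\rho_-)$, convexity and the parallelogram law give
\begin{equation}
\|\Phi v\|^2\le\|v\|^2-\frac18\sum_\pm\|(\rho_\pm-1)v\|^2\le\|v\|^2-\frac{\tau^2}{32}\sum_\pm\|\pi(H_\pm)v\|^2.
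\end{equation}
So $\Phi^k$ converges to the Haar average over $G$ at an inverse polynomial rate.

Take a unit vector $Y\in\fh$. Decompose $Y=Y_0+\sum Y_\alpha$ and $n_b=n_0+\sum n_\alpha$ into a central part and traceless block parts. The centre of $\fh$ is one dimensional, and $|n_0|^2\ge({\rm Tr}\,n_b)^2/d\ge1/d$. Also $|n_\alpha|^2\ge1/2$, since $n_b$ has two distinct integer eigenvalues in each block. By Schur orthogonality,
\begin{equation}
\int_G\langle Y,S^\dagger n_bS\rangle^2dS=|Y_0|^2|n_0|^2+\sum_\alpha\frac{|Y_\alpha|^2|n_\alpha|^2}{(\dim V_\alpha)^2-1}\ge\frac1{2d^2}.
\end{equation}
Now $\Phi^k(n_b\otimes n_b)$ is an average of the final values of $X\otimes X$ over pulses of duration at most $k\tau$. For polynomial $k$, one of these pulses therefore ends with $|\langle Y,X\rangle|\ge1/(2d)$. Since $|\dot X|\le2\|H\||n_b|$, prolonging it slightly gives $\langle Y,\Gamma Y\rangle\ge\beta$. Here $1/\beta$ is polynomial and independent of $Y$.

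\emph{Step 2: all directions.} Suppose the pulse built so far has propagator $U$, and its $\Gamma$ has a unit eigenvector $Y$ with eigenvalue below $\beta$. Append the pulse of Step 1 for $UYU^\dagger$. This adds to $\Gamma$ a term $\Delta\ge0$ with $\langle Y,\Delta Y\rangle\ge\beta$. It multiplies $\det(\beta+\Gamma)$ by at least $1+{\rm Tr}[(\beta+\Gamma)^{-1}\Delta]\ge3/2$. After $j$ steps, $(3/2)^j\le(1+jB)^{d^2}$ for a polynomial $B$, so $j$ is polynomial. We obtain a pulse $u_*$ with $|u_*|\le u_0/2$, polynomial duration $\tau_*$, propagator $U_*$ and $\Gamma\ge\beta$.

\emph{Step 3: a neighbourhood.} For $Z\in\fh$, take the control $u_*(t)+\langle Z,X(t)\rangle$, where $X$ belongs to $u_*$. There is a polynomial $B'$ such that, for $|Z|\le1/B'$, this is a pulse and the Magnus series gives its propagator as $U_*e^{-i(\Gamma Z+R(Z))}$. The remainder $R(Z)\in\fh$ is continuous, with $|R(Z)|\le B'|Z|^2$. Choose an inverse polynomial $r$ with $2r/\beta\le1/B'$ and $4B'r\le\beta^2$. For $|W|\le r$, the map $Z\mapsto\Gamma^{-1}(W-R(Z))$ preserves the ball of radius $2r/\beta$. By Brouwer's theorem, every element of $U_*\mathcal B$ is reached, where $\mathcal B=\{e^{-iW}:W\in\fh,\ |W|\le r\}$.

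\emph{Step 4: the whole group.} Conjugation by $U_*$ preserves $\mathcal B$, so $k$ such pulses reach $U_*^k\mathcal B^k$. Every element of $\mathcal S$ is $e^{-iZ}$ with $Z\in[\cA,\cA]$ Hermitian and $\|Z\|\le2\pi$. Hence $\mathcal B^k=G$ when $kr\ge2\pi(|n_b|+\sqrt d)$. Longer durations are obtained by waiting with $u=0$.
\end{proof}

\begin{theorem}\label{t:main}
There is a finite $T_0$ such that, for every $T>T_0$, the set of reachable propagators on $\cH$ is exactly $e^{-iHT}G$. If $\gamma>0$, the blocks are $\cH_1,\dots,\cH_M$, and the least such $T_0$ satisfies
\begin{equation}
\sqrt2/\gamma\le T_0\le\big(d+\|H\|+1/\gamma\big)^C.\label{bounds}
\end{equation}
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{l:pulse}. Let $\gamma>0$; ``polynomial'' now refers to the right side of (\ref{bounds}). Define the cost $\kappa(Z)$ as the least constant with $\|\pi(Z)v\|\le\kappa(Z)\epsilon(v)$ for all $v$. It is a seminorm with $\kappa(H),\kappa(n_b)\le1$, and
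\begin{equation}
\kappa([Y,Z])\le4\|Y\|\kappa(Z)+4\|Z\|\kappa(Y),\qquad
\kappa(e^{itY}Ze^{-itY})\le\kappa(Z)+4|t|\|Z\|\kappa(Y),
\end{equation}
the latter for Hermitian $Y$. In the proof of Lemma~\ref{l:lie}, $\tilde H$, a basis of $\mathfrak f$ and the operators $A\otimes L$ are obtained with polynomial coefficients and a number of commutators depending only on $M$. By (\ref{split}), an elementary operator with $f\ne g$, at most $M$ factors and all $|t|\le\pi/\gamma$ therefore has polynomial cost.

We next pass from (\ref{gamma}) to the time domain by a standard argument \cite{Miller}. Let $\chi(t)=\cos(\gamma t/2)$ for $|t|\le\pi/\gamma$, and zero otherwise. For a unit $\phi\in\cE_k$, apply (\ref{gamma}) to the Fourier transform of $\chi(t)e^{-i\He t}\phi$. Plancherel's theorem gives
\begin{equation}
\gamma^2\int\chi^2\le\int\dot\chi^2+\int\chi^2\|L(t)\phi\|^2,\qquad\text{so}\qquad\max_{|t|\le\pi/\gamma}\|L(t)\phi\|\ge\gamma/2.
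\end{equation}
By duality, the convex hull of the vectors $L(t)^\dagger\xi$, with $|t|\le\pi/\gamma$, $\xi\in\cE_{k-1}$ and $\|\xi\|\le1$, contains the ball of radius $\gamma/2$ in $\cE_k$. Iterating, every unit $\phi\in\cE_k$ is a combination of vectors $L(t_k)^\dagger\cdots L(t_1)^\dagger\ket{\rm vac}$ whose coefficients have total modulus at most $(2/\gamma)^k$.

We claim that every traceless operator of norm at most one supported on $\cH_N$ lies in $\fl$ and has polynomial cost. We descend from $N=M$. Fix a Fock state $f\in\cF_N$ and put $e=f\otimes{\rm vac}$. For a Fock state $g\in\cF_{N-k}$ other than $f$, consider $\ket f\bra g\otimes L(t_1)\cdots L(t_k)$. It vanishes on the sectors below $N$. Its parts on higher sectors are traceless and can be subtracted by induction. Taking combinations, $\ket e\bra{g\otimes\phi}$ has polynomial cost for every unit $\phi\in\cE_k$, and the same construction gives its adjoint. These operators and their commutators give all off-diagonal matrix units and all differences of diagonal ones. This proves the claim and identifies the blocks.

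If $v$ is orthogonal to the invariant tensors, its average over $\mathcal S$ is zero. Hence $\|v\|\le\max\|e^{i\pi(Z)}v-v\|\le\max\kappa(Z)\,\epsilon(v)$, where $Z$ ranges over Hermitian elements of $[\cA,\cA]$ with $\|Z\|\le2\pi$. Thus $K$ is polynomial, and Lemma~\ref{l:pulse} gives the upper bound.

For the lower bound, let $\psi$ be a minimizer in (\ref{gamma}) with $a,b$ empty. Then $\|(H(t)-E)\psi\|=\gamma$ for every pulse, so $\|U(T)\psi-e^{-iET}\psi\|\le\gamma T$. Reaching a state orthogonal to $\psi$ requires $\gamma T\ge\sqrt2$.
\end{proof}

\section{Results and discussion}

For a set $\Sigma$ of integers, let $W_\Sigma$ swap the two qubits when $n_b\in\Sigma$ and leave them alone otherwise. It changes neither the cavity fields nor $n_b$.

\subsection{Quantum state transfer with an empty Kerr medium}

Constant parameters rarely suffice. Take the resonant three cavity system of \cite{Manosh}, which is the uniform array with $\ell=1$ and $\delta=0$. With one excitation, the odd eigenvalues are $\pm\lambda$. With $\Delta_K=\omega_K-\omega$, the even ones are the roots of
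\begin{equation}
x^4-\Delta_Kx^3-(\lambda^2+2J^2+p^2)x^2+\Delta_K(\lambda^2+2J^2)x+p^2\lambda^2.
\end{equation}
Perfect transfer at time $T$ requires $e^{-ixT}=-e^{i\lambda T}=-e^{-i\lambda T}$ for every root. So all roots are rational multiples of $\lambda$. The constant and quadratic coefficients then force $(J/\lambda)^2$ to be rational, whatever $p$ and $\omega_K$ are. A pulse removes this restriction.

\begin{theorem}\label{t:empty}
Let $T>T_0$ and $\Sigma\subset\{0,\dots,M\}$.
\begin{enumerate}
\item[(i)] If $\gamma>0$, some pulse gives $U(T)=W_\Sigma V$ on $\cH$, where $V$ is a phase depending only on the total photon number of the cavities.
\item[(ii)] For the resonant three cavity system, let $T=j\pi/\lambda$ with $j$ an integer, and let $0\in\Sigma$ exactly when $j$ is odd. Then the same holds in the rotating frame, with $V$ depending also on the mirror parity of the cavity field.
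\item[(iii)] In a symmetric array with only qubit 1 initially excited, the largest probability of finding qubit 2 excited at time $T$ is $(1+|\alpha(T)|)^2/4$, where $\alpha(T)=\bra{\Psi^-}e^{-i\He T}\ket{\Psi^-}$ with the cavities empty.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $V=1$ on the cavity vacuum. The phase of $V$ for $N$ photons enters the determinant on $\cH_N$ with a positive power, and does not affect lower sectors. We choose these phases in turn so that $e^{iHT}W_\Sigma V$ has determinant one on each sector. Theorem~\ref{t:main} applies.

(ii) By Lemma~\ref{l:dark}(iii), the dark space consists of the vacuum and $\cE_1^-$. On $\cE_1^-$ we have $e^{-iHT}=(-1)^j$. This agrees with $W_\Sigma V$ if $V=(-1)^j$ on the odd one-photon state. The other phases are chosen as in (i), one for each block of Lemma~\ref{l:blocks}.

(iii) The transfer amplitude is half the difference of the return amplitudes of the even and odd qubit states. The odd one is $\alpha(T)$ for every pulse. The even one can be any number in the closed unit disc, because $\cH_1^+$ is a block.
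\end{proof}

The operator $V$ acts on the cavities alone, so it does not affect the qubits or the medium. By Lemma~\ref{l:dark}(ii), part (i) covers any array once one arm is shifted in frequency, apart from finitely many values of the shift.

Part (ii) makes the device of \cite{Manosh} an exact transistor for all nonzero $J,\lambda,p,q$. For odd $j$ and $\Sigma=\{0\}$, an empty medium transmits perfectly and one quantum blocks perfectly. Superpositions of the two are handled coherently. Here $|\alpha(T)|=|\cos\lambda T|$, so perfect transfer through an empty channel is impossible unless $T$ is a multiple of $\pi/\lambda$.

Part (iii) is the dark state limit of \cite{Pemberton} in the present setting, and its upper bound holds at all times. Consider a uniform array with $\delta=0$ and $\lambda=J$. Then $|\alpha(T)|=1$ for some $T>0$ would make $\cos\frac{2\pi}{\ell+2}/\cos\frac{\pi}{\ell+2}$ rational. This ratio is irrational for $\ell\ge3$ \cite{Christandl}. So with seven or more cavities, no pulse gives perfect transfer when the medium and the channel are empty.

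\subsection{Quantum state transfer with an excited Kerr medium}

One quantum in the medium acts as a catalyst in the sense of \cite{Pemberton}. In the present system it succeeds for every choice of parameters.

\begin{theorem}\label{t:swap}
Take any array, any cutoff $M$ and any $\Sigma\subset\{1,\dots,M\}$. For every $T>T_0$ there is a pulse such that $U(T)\psi=W_\Sigma\psi$ for all $\psi\in\cH$ supported on $n_b\ge1$.
\end{theorem}

\begin{proof}
The subspace $\mathcal K$ on which $n_b\ge1$ is bright, and it is the direct sum of the spaces $\mathcal K\cap V_\alpha$. The operator $W_\Sigma$ preserves $n_b$, the excitation number and, in a symmetric array, the mirror parity. By Lemma~\ref{l:blocks}, $e^{iHT}W_\Sigma$ maps $\mathcal K\cap V_\alpha$ isometrically into $V_\alpha$. Each block contains states with $n_b=0$, so $\mathcal K\cap V_\alpha$ is a proper subspace and the isometry extends to an element of $SU(V_\alpha)$. Theorem~\ref{t:main} applies.
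\end{proof}

With $\Sigma=\{1,\dots,M\}$, a single pulse swaps two unknown qubit states and returns the channel to its initial state. That state may be unknown, mixed or entangled with the qubits. With $\Sigma=\{1\}$, the states $\ket1$ and $\ket2$ of the medium form the control qubit of an exact Fredkin gate. If an input with $n_b\ge1$ has weight $\varepsilon$ above the cutoff, the error in norm is at most $2\sqrt\varepsilon$.

\subsection{Transfer time in long arrays}

\begin{theorem}\label{t:time}
Consider uniform arrays with $M,J,\lambda,p,q,u_0$ and $\omega_K-\omega$ fixed.
\begin{enumerate}
\item[(i)] Let $\lambda\le\sqrt2J$ and $0<\eta\le J$. For all $\delta$ outside a set of measure at most $\eta$, we have $\gamma>0$ and $T_0\le(2\ell J/\eta)^{C'}$, where $C'$ depends only on the fixed parameters.
\item[(ii)] Let $\lambda>\sqrt2J$. For every $\delta$, perfect transfer with the medium and channel empty requires
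\begin{equation}
T\ge\frac1{2\lambda}\Big(\frac{\lambda^2}{J^2}-1\Big)^{\ell/2},
\end{equation}
even if the amplitude of $u$ is unrestricted.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Insert Lemma~\ref{l:gap}, $d=O(\ell^M)$ and $\|H\|=O(\ell)$ into (\ref{bounds}).

(ii) Put $z=J/\sqrt{\lambda^2-J^2}<1$ and $E=J(z+1/z)$. Let $\xi$ be the one-excitation vector in arm 1 with amplitude $J/\lambda$ on the qubit and $z^{\ell+1-j}$ in cavity $j$. Substitution shows that $(H(t)-E)\xi$ has amplitude $Jz^\ell$ in the central cavity, $-Jz^{\ell+1}$ in cavity 1, and zero elsewhere. The modulus of the overlap of $\xi$ with the evolving state thus changes at a rate of at most $2Jz^\ell$. It must fall from $J/\lambda$ to zero.
\end{proof}

The value $\lambda=\sqrt2J$ is the familiar threshold for a one-excitation bound state at the end of a chain. Part (i) shows that the qubit nonlinearity does not lower it at any fixed excitation number. Up to the threshold, every operation in $\prod_{N=1}^MSU(\cH_N)$ is performed exactly, in the interaction picture, in polynomial time. So are the gates of Theorems~\ref{t:empty}(i) and~\ref{t:swap}. Since $\eta$ may be any inverse power of $\ell$, a polynomially small detuning suffices.

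\section{Conclusion}

We have shown that the frequency of one Kerr medium controls every number conserving operation on a cavity array, apart from dark states, mirror parity and determinant phases. The regulation of transfer seen in \cite{Manosh}, for three cavities and one excitation, thereby becomes an exact swap or Fredkin gate for arrays of any length with photons in the channel. For generically detuned uniform arrays, the control time changes from polynomial to exponential at $\lambda=\sqrt2J$.

The pulses depend on the device parameters and are not given in closed form. The exponent in the time bound depends on the cutoff and has not been optimized. We have not proved a polynomial bound for exactly symmetric long arrays, and losses are not included.

\end{document}
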